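# Power-Optimal Randomization Tests for Adaptively Collected Data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Randomization tests control Type-I error at every sample size, and Nair and Janson (2023) showed that this remains possible when a bandit or reinforcement learning algorithm assigns the treatments. Their theorem says nothing about power, which depends on a resampling distribution that must be designed for each algorithm. In this paper we give one test that is valid for every assignment algorithm and only needs to run that algorithm. With the likelihood ratio statistic, it has at least $1-\lambda$ times the power of every conditional test, including theirs under any admissible resampling distribution and any number of resamples. With horizon $T$, $K$ treatment classes and $d$ contexts or states, it uses $O(T^{d(K-1)}/\lambda^2)$ runs. The key is that failed attempts to resample are themselves evidence against the null. We prove that the order in $T$ is optimal among all valid black-box procedures, and for bandits we determine the sharp constant as $\lambda\to0$. With continuous contexts the optimal cost is $K^{(1+o(1))T}$. Finally, conditional tests need $T!/T^{O(1)}$ runs for the same guarantee even with two arms and no contexts, where our test needs $O(T)$.

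## 1 Introduction

### 1.1 Motivation

A randomization test compares the observed data with other datasets that the null hypothesis could have produced. For exchangeable data, such datasets are obtained by shuffling. In an adaptive clinical trial or online experiment, a shuffled dataset may be one that the assignment algorithm would almost never generate. Weighting the resamples restores validity, but if the observed data receives nearly all the weight, the test has no power.

There is a natural benchmark: the ideal test that uses the exact null distribution of the data given its unordered observations. Computing it directly requires a sum over all orderings. One would most like a valid test that comes close to this benchmark for *every* assignment algorithm at polynomial cost. We show that such a test exists when there are finitely many contexts or states, that no black-box one exists for continuous contexts, and what the cost is in each case.

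### 1.2 Notation

At each time $t\in[T]:=\{1,\dots,T\}$, an environment presents a context $C_t\in\mathcal C$. An algorithm $\mathcal A$ draws an action $X_t\in\mathcal X$ from $\mathbb P_{\mathcal A}(\cdot\mid C_t,H_{t-1})$, and the environment returns a response $Y_t\in\mathcal Y$. Here $H_t$ is the history through time $t$, and the dataset is $D=H_T$. The spaces $\mathcal C,\mathcal Y$ are standard Borel and $\mathcal X$ is countable. Put
$$\hat f(D)=\prod_{t=1}^T\mathbb P_{\mathcal A}(X_t\mid C_t,H_{t-1}).$$

A surjection $g:\mathcal X\to[K]$ sorts the actions into *classes*. Under the null, actions in the same class have the same effect. An *alternative* $Q$ is the law of $D$ when $\mathcal A$ interacts with an arbitrary environment, so $\hat f(D)>0$ almost surely under $Q$. We write $S$ for a real-valued test statistic and $\alpha\in(0,1)$ for the level.

### 1.3 Contribution

The main result of Nair and Janson (2023, Theorem 2.1) concerns discrete data with mass function $f$. Set $\tilde D^{(0)}=D$, draw $\tilde D^{(1)},\dots,\tilde D^{(m)}$ i.i.d. from any $q(\cdot\mid D)$, and weight $\tilde D^{(i)}$ in proportion to $\hat f(\tilde D^{(i)})\prod_{j\ne i}q(\tilde D^{(j)}\mid\tilde D^{(i)})$. If $\hat f\propto f$ on these datasets, then the total weight of those with $S\ge S(D)$ is a valid p-value. They leave open how best to resample.

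We strengthen this validity guarantee to one of validity and near-optimal power.

1. We introduce the *replay test*. It is valid for every algorithm, allows continuous contexts and responses, and never evaluates $\hat f$. With $(1-\alpha)N/(4\alpha\lambda^2)$ runs of $\mathcal A$, it retains a fraction $1-\lambda$ of the best conditional test's power (Theorem 2.1). The number $N$ is explicit and does not depend on $\mathcal A$ (Proposition 3.1).

2. We determine how many runs any valid procedure needs for this guarantee (Theorem 4.1). The replay test attains each entry below.

| Environment | Runs needed |
|---|---|
| Bandit with $d$ contexts | $\sim\dfrac{1-\alpha}{2\pi\alpha\lambda^2}\left(\dfrac{(T/d)^{K-1}}{(K-1)!}\right)^{d}$, as $T\to\infty$ and then $\lambda\to0$ |
| Markov decision process (MDP) with $d$ states | $\Theta(T^{d(K-1)})$ |
| Bandit with continuous contexts | $K^{(1+o(1))T}$ |

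3. We show that a better choice of $q$ could not give this result. Conditional tests need $T!/T^{O(1)}$ runs (Theorem 4.2), and there are problems on which they are all powerless while the replay test has power tending to one (Remark 3).

### 1.4 Related work

#### 1.4.1 Exact tests under adaptive assignment

When $K=1$, rerunning the algorithm on the observed responses gives an exact test (Bojinov and Shephard, 2019; Ham and Qiu, 2022). Nair and Janson (2023) treat general $g$ and non-stationarity, and we adopt their null hypotheses and conditioning statistics. Conditioning on arm counts is classical for trials with binary outcomes (Wei et al., 1990). Li et al. (2026) gain power by simulating from an estimated null distribution, at the price of finite-sample validity.

Freidling et al. (2024) compute selective randomization p-values by rejection sampling. The cost is the reciprocal of an acceptance probability, which can be arbitrarily small (see also He and Liu, 2026). Our guarantee holds however small that probability is.

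Our sampler is essentially the queue method that Mandel et al. (2015, 2016) developed for offline evaluation of learning algorithms. The new ingredients are a bound on its acceptance probability and a p-value that exploits the bound.

#### 1.4.2 Validity and power of Monte Carlo tests

Besag and Clifford (1989), Harrison (2012) and Barber and Ramdas (2026) bound Type-I error when exact null samples are unavailable. Those bounds do not address power. When exact samples are available, the power lost to simulation was studied by Dwass (1957) and Jöckel (1986). We use their reduction to a worst-case alternative, and the constant $2\pi$ already arises in their setting.

Our p-value is a Monte Carlo p-value divided by an e-value, a combination studied by Ignatiadis et al. (2024). Giving up conditional validity to gain power after a rare selection event is also the idea behind the hybrid method of Andrews et al. (2024).

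#### 1.4.3 Conformal inference

Prinster et al. (2024) and Barber and Tibshirani (2025) obtain valid conformal prediction for general distributions from the conditional law of the data given its unordered values. We quantify the cost of matching such an oracle for adaptively collected data. We know of no earlier upper and lower bounds on this cost that hold uniformly over assignment algorithms.

### 1.5 Outline

Section 2 defines the test and states its guarantees under one hypothesis. Section 3 verifies that hypothesis in three environments. Section 4 gives the lower bounds, and Section 5 discusses what remains open. The longer proofs are in the appendices.

## 2 The replay randomization test

Let $M=M(D)$ be a summary of the data whose level sets, called *orbits*, are countable. Let $f_M$ be the probability distribution on the orbit that is proportional to $\hat f$. A *replay* is a random trial whose law depends only on $M$. It succeeds with an unknown probability $a(M)>0$, and on success it returns a draw from $f_M$. Section 3 constructs replays that cost one run of $\mathcal A$ each.

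Fix a tolerance $\lambda\in(0,1)$, a number $N>0$ and an integer $m\ge0$. Both $N$ and $m$ may depend on $M$.

**Algorithm 1 (Replay randomization test).**

1. Perform $m$ independent replays, and let $\tilde D^{(1)},\dots,\tilde D^{(B)}$ be the successful ones.
2. Draw independent uniforms $V,V_0,\dots,V_B$ on $(0,1)$.
3. Let $R$ count the $i\in[B]$ with $(S(\tilde D^{(i)}),V_i)>(S(D),V_0)$ in lexicographic order.
4. Output
$$p=\frac{R+V}{(1-\lambda)(B+1)+\lambda\kappa},\qquad\text{where }\kappa=\frac{m+1}{N}.\tag{1}$$

The usual Monte Carlo p-value has denominator $B+1$. Formula (1) lowers it when few replays succeed, and never raises it by more than the factor $1/(1-\lambda)$. Its validity rests on the *replay hypothesis*
$$\mathcal H_0^N:\qquad D\mid M\sim f_M\quad\text{and}\quad\mathbb E\left[\frac1{N\,a(M)}\right]\le1.$$
The first condition plays the role of the proportionality hypothesis of Nair and Janson. The second says that the null rarely produces data that is hard to replay.

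To discuss power, define the *ideal p-value*
$$p^*=f_M\big(S>S(D)\big)+V_0\,f_M\big(S=S(D)\big).$$
A test with rejection probability $\varphi(D)$ is *conditional* if its mean under every $f_M$ is at most $\alpha$. We say that $S$ *orders* an alternative $Q$ if, for $Q$-almost every $M$, the ratio $Q(\cdot\mid M)/f_M(\cdot)$ is a nondecreasing function of $S$. Every alternative is ordered by this ratio itself. If $Q$ has mass function $\hat f(D)\Lambda(D)$, where $\Lambda$ collects the environment's factors, one may take $S=\Lambda$ for every $\mathcal A$.

**Theorem 2.1.** *The p-value (1) has the following properties.*

*(a) Under $\mathcal H_0^N$, $\mathbb P(p\le\alpha)\le\alpha$ for every $\alpha$, $S$ and $m$.*

*(b) Suppose that*
$$m+1\ge\frac{(1-\alpha)N}{4\alpha\lambda^2}.\tag{2}$$
*Then for every alternative $Q$ ordered by $S$ and every conditional test $\varphi$,*
$$Q(p\le\alpha)\ \ge\ (1-\lambda)\,Q(p^*\le\alpha)\ \ge\ (1-\lambda)\,\mathbb E_Q[\varphi].$$
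*For any $0<\gamma<2\pi$, the $4$ in (2) may be replaced by $\gamma$ once $\lambda$ is below a threshold depending only on $\alpha$ and $\gamma$.*

*(c) For every statistic and every dataset with $p^*\le(1-\lambda)\alpha$,*
$$\mathbb P(p>\alpha\mid D,V_0)\le\left(\frac{p^*}{(1-\lambda)\alpha}\right)^{\alpha\lambda\kappa-1}.$$

The proof is in Appendix A. It shows that the power bound holds conditionally on every value of $B$, including $B=0$. When $B$ is small, the rank $R$ is noisy, but the term $\lambda\kappa$ moves the rejection threshold far enough to absorb the noise. Part (c) covers statistics chosen without a particular alternative in mind.

**Remark 1 (Comparison with weighted tests).** The resampling distributions admitted in Nair and Janson (2023, Section 3) keep each resample in the orbit of $D$, for the summaries defined below. Applying their theorem with $f=f_M$ shows that the resulting tests are conditional. Part (b) therefore compares the replay test with all of them, whatever their $q$, statistic and number of resamples. The replay test is not conditional: part (a) averages over $M$.

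## 3 Replay testing for adaptively collected data

### 3.1 Null hypotheses and replays

Each environment below is a null hypothesis with unknown distributions. Taking $g$ injective in the first two tests stationarity. Taking $g$ non-injective tests whether actions in the same class have the same effect.

**Environment 1 (Stationary contextual bandit).** Each context is drawn from a fixed law, independently of the past. Given everything before it, $Y_t\sim\nu(\cdot\mid C_t,g(X_t))$. The summary is the multiset $M=\{(C_t,g(X_t),Y_t):t\in[T]\}$.

Place the $n_{c,k}$ responses observed at context $c$ and class $k$ in a *stack*, and put $n_c=\sum_kn_{c,k}$. A replay shuffles the contexts and each stack, independently and uniformly. It then runs $\mathcal A$ on the shuffled contexts, answering each action with the next entry of the appropriate stack. It fails if that stack is empty.

**Environment 2 (Stationary MDP).** Here $\mathcal C=[d]$, and the next state $C_{t+1}$ is a component of $Y_t$. Again $Y_t\sim\nu(\cdot\mid C_t,g(X_t))$ given the past. The summary consists of $C_1$ and the multiset above.

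Call ordered stacks *feasible* if some sequence of classes, played from $C_1$, uses up all their entries. A replay reshuffles the stacks until they are feasible, which does not involve $\mathcal A$. It then runs $\mathcal A$ from $C_1$ and fails on meeting an empty stack.

**Environment 3 (General process).** Contexts and responses may depend arbitrarily on time and on the past, but they depend on actions only through their classes. The summary is the ordered sequence $M=(C_t,g(X_t),Y_t)_{t\in[T]}$. A replay runs $\mathcal A$ on the observed contexts and responses, and fails if a chosen class differs from the observed one.

In each case, a successful replay has law $f_M$. To return a given $D'$ in the orbit, the shuffles must reproduce the orderings in $D'$, which has a probability depending only on $M$. The algorithm must then choose the actions of $D'$, which has probability $\hat f(D')$. This also shows that $a(M(D))>0$ whenever $\hat f(D)>0$.

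### 3.2 Verifying the replay hypothesis

**Proposition 3.1.** *For every algorithm $\mathcal A$, the hypothesis $\mathcal H_0^N$ holds in Environments 1, 2 and 3 with, respectively,*
$$N=\prod_{c}\binom{n_c+K-1}{K-1},\qquad N=dK^{d-1}\binom{T+d(K-1)}{d(K-1)},\qquad N=K^T.$$
*The product runs over the distinct observed contexts and is at most $K^T$.*

*Proof.* In Environment 1, condition on the multiset of contexts, which then arrive in uniformly random order. For each of the finitely many pairs $(c,k)$, draw an independent list of $T$ i.i.d. responses from $\nu(\cdot\mid c,k)$. Answering the $i$th visit to $(c,k)$ with the $i$th entry of its list generates $D$ with the correct law.

Fix an array $n=(n_{c,k})$ of nonnegative integers with row sums $n_c$. Truncate the lists to these lengths, and let $M_n$ be the resulting multiset. There are $T$ entries and $T$ steps, so the experiment ends with counts $n$ exactly when $\mathcal A$, run on the truncated lists, never finds one empty. Given $M_n$, the truncated lists are in independent uniformly random orders. That run is therefore a replay of $M_n$. Writing $f_M(h)$ for the mean of a measurable $h\ge0$ under $f_M$, we obtain
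$$\mathbb E[h(D)]=\sum_n\mathbb E\big[a(M_n)\,f_{M_n}(h)\big],\tag{3}$$
where terms with $a(M_n)=0$ are zero.

The right side of (3) is the same for $h=h_1(D)h_2(M)$ and for $h=f_M(h_1)h_2(M)$. Hence $D\mid M\sim f_M$. Taking $h=1/(Na(M))$ gives
$$\mathbb E\left[\frac1{Na(M)}\right]\le\sum_n\frac1N=1,\tag{4}$$
because $N$ is the number of arrays. Each factor of $N$ is at most $K^{n_c}$, so $N\le K^T$.

In Environment 3, let $n$ range over class sequences in $[K]^T$. Let $M_n$ be the summary that the environment's random seed would produce if $n$ were played. The experiment has class sequence $n$ exactly when running $\mathcal A$ on $M_n$ succeeds, so (3) and (4) hold again. Environment 2 is treated in Appendix B. ∎

**Remark 2 (Low-regret algorithms are cheaper).** By (4), in Environment 1 we may use any function $N(n)$ with $\sum_n1/N(n)\le1$. Suppose there are no contexts and $K\ge2$, and let $\rho$ be the number of steps outside the most played class. At most $K(\rho+1)^{K-2}$ arrays have a given $\rho$, so $N=K(\rho+2)^K$ is allowed. Whenever the observed $\rho$ is $O(\log T)$, condition (2) asks for only polylogarithmically many replays.

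**Remark 3 (A strict gain in power).** Take three arms, no contexts, $g(1)=g(2)\ne g(3)$ and $T=2r+1$. The algorithm plays arm 1 for $r$ steps and arm 2 for $r$ steps. It then plays arm 3 if every response of arm 2 exceeded every response of arm 1, and arm 1 otherwise.

Let $Q$ make arms 1 and 2 uniform on $(0,1)$ and $(1,2)$. Then $Q(\cdot\mid M)=f_M$, since both are uniform over the orderings with the $r$ smallest responses of the first class at the start. Every conditional test thus has power at most $\alpha$. However, $a(M)=1/\binom{2r}{r}$ and $N=T+1$. With $m=\lceil N/(\alpha\lambda)\rceil$, the event $B=0$ has probability tending to one, and on it $p\le\alpha$.

### 3.3 Inverting the test

Let $p_y$ be the p-value computed with $y$ in place of $Y_T$. In Environments 1 and 2, Theorem 2.1(a) shows that $\{y:p_y>\alpha\}$ contains $Y_T$ with probability at least $1-\alpha$. Part (c) holds for every dataset, so it applies to every candidate $y$. It bounds the chance of retaining a value that the ideal prediction region clearly excludes.

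## 4 Limits of resampling procedures

We now allow any procedure that is given $D$ and $S$ and accesses $\mathcal A$ as a black box. In one *run*, the procedure builds a history step by step and sees the entire distribution $\mathbb P_{\mathcal A}(\cdot\mid c_t,h_{t-1})$ at each step. It may choose all contexts, actions and responses freely, including values absent from $D$. One run thus suffices to perform a replay or to evaluate $\hat f$ at a dataset. Runs may be chosen adaptively, and all other computation is free. The *budget* is the maximum number of runs.

A procedure is *valid* if it has level $\alpha$ for every algorithm, statistic and null distribution. It has *efficiency* $1-\lambda$ if its power is at least $(1-\lambda)Q(p^*\le\alpha)$ for every $\mathcal A$, every $S$ and every $Q$ ordered by $S$. Let $m^*(T,\lambda)$ be the smallest budget of a valid procedure with this efficiency.

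Throughout this section, $K\ge2$, $d\ge1$ and $\alpha$ are fixed. Responses are rewards in $[0,1]$, accompanied by the next state in an MDP.

**Theorem 4.1.** *Fix $0<\lambda<1-\alpha$ and let $T\to\infty$.*

*(a) In Environment 1 with $\mathcal C=[d]$, put $N_T=\big((T/d)^{K-1}/(K-1)!\big)^d$. Then*
$$1-\alpha-\lambda-o(1)\ \le\ \frac{m^*(T,\lambda)}{N_T}\ \le\ \frac{1-\alpha}{4\alpha\lambda^2}+o(1).$$
*Moreover,*
$$\lim_{\lambda\to0}\liminf_{T\to\infty}\frac{\lambda^2m^*(T,\lambda)}{N_T}=\lim_{\lambda\to0}\limsup_{T\to\infty}\frac{\lambda^2m^*(T,\lambda)}{N_T}=\frac{1-\alpha}{2\pi\alpha}.$$

*(b) In Environment 2, $m^*(T,\lambda)=\Theta(T^{d(K-1)})$.*

*(c) In Environment 1 with $\mathcal C=[0,1]$, $m^*(T,\lambda)=K^{(1+o(1))T}$.*

*The replay test attains the upper bounds. The lower bounds hold even if only deterministic algorithms are considered.*

Rejecting at random with probability $\alpha$ already has efficiency $\alpha$, so the theorem covers every nontrivial efficiency below one. The next result shows that the replay test's departure from conditional validity is necessary.

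**Theorem 4.2.** *Fix $0<\lambda<1-\alpha$, and consider Environment 1 without contexts. A procedure that has efficiency $1-\lambda$ and yields a conditional test for every algorithm has budget at least $T!/T^{O(1)}$.*

Both proofs are in Appendix C. The hard algorithms hash the order of their first few rewards into a message, which they write into their final action counts. Each message has its own hidden null distribution for $S$. A run is informative only if it happens to produce the observed message.

## 5 Discussion

We have shown that a single valid test comes within any prescribed factor of the best conditional test for all assignment algorithms, and we have determined the cost of doing so. In the bandit case, that cost is governed by the number of count arrays the experiment could have produced.

The lower bounds are worst-case statements about black-box access, proved with specially constructed algorithms and alternatives. They rule out a generic polynomial-cost method for continuous contexts. They do not rule out one tailored to LinUCB, which Nair and Janson single out as a difficult case, and that question remains open. The sharp constant for MDPs and the optimal cost in Environment 3 are also open. Finally, our benchmark is the best conditional test, and we do not claim optimal power among all unconditionally valid tests.

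## Appendix A. Proof of Theorem 2.1

Whatever the law of $D$, given $M$ the count $B\sim\mathrm{Bin}(m,a(M))$ is independent of $(D,V_0)$. Given $(D,V_0,B)$, we have $R\sim\mathrm{Bin}(B,p^*)$. Write
$$n=B+1,\qquad\theta=\alpha(1-\lambda)n+\alpha\lambda\kappa,$$
so that $p\le\alpha$ exactly when $R+V\le\theta$.

### A.1 Validity

Under $\mathcal H_0^N$, the variable $p^*$ is uniform given $(M,B)$. Hence $R$ is uniform on $\{0,\dots,B\}$, and $R+V$ is uniform on $(0,n)$. Therefore
$$\mathbb P(p\le\alpha\mid M,B)\le\theta/n=\alpha(1-\lambda+\lambda\kappa/n).$$
With $a=a(M)$,
$$\mathbb E[\kappa/n\mid M]=\kappa\,\frac{1-(1-a)^{m+1}}{(m+1)a}\le\frac1{Na}.$$
Taking expectations proves (a).

### A.2 Power

Fix $(M,B)$. The probability of not rejecting when $p^*=u$ is
$$\psi(u)=\mathbb P\big(\mathrm{Bin}(n-1,u)+V>\theta\big),$$
which is nondecreasing in $u$. Let $Z\sim\mathrm{Bin}(n,\alpha)$. We have
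$$\int_0^\alpha\mathbb P\big(\mathrm{Bin}(n-1,u)=i\big)\,du=\frac{\mathbb P(Z>i)}n,\qquad\mathbb P(i+V>\theta)=\int_i^{i+1}\mathbf 1[x>\theta]\,dx.$$
Multiplying and summing over $i$ gives
$$\int_0^\alpha\psi(u)\,du=\frac1n\int_\theta^\infty\mathbb P(Z>x)\,dx=\frac{\mathbb E(Z-\theta)_+}{n}.\tag{5}$$

Put $E_+=\mathbb E(Z-\theta)_+$ and $E_-=\mathbb E(\theta-Z)_+$. Assume $\kappa\ge(1-\alpha)/(\gamma\alpha\lambda^2)$, where either $\gamma=4$, or $\gamma<2\pi$ and $\lambda$ is small. We claim that
$$E_+\le\lambda\alpha n\quad\text{for every }n\ge1.\tag{6}$$
If (6) fails, then $E_-=E_++\theta-\alpha n>\alpha\lambda\kappa$, and so
$$E_+E_->\alpha^2\lambda^2\kappa n\ge\operatorname{Var}(Z)/\gamma.\tag{7}$$
For $\gamma=4$ this is impossible, because
$$\operatorname{Var}(Z)=\mathbb E(Z-\theta)^2-(E_+-E_-)^2\ge(E_++E_-)^2-(E_+-E_-)^2=4E_+E_-.$$

For $\gamma<2\pi$, suppose (6) fails along a sequence with $\lambda\to0$. Then $\theta\ge\alpha\lambda\kappa\to\infty$, and $E_+>0$ forces $n\to\infty$. Let $\zeta$ and $z$ be $Z$ and $\theta$ after subtracting $\alpha n$ and dividing by $\sqrt{\operatorname{Var}Z}$. Then (7) reads
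$$\mathbb E(\zeta-z)_+\,\mathbb E(z-\zeta)_+>1/\gamma.$$
The left side is at most $(1+|z|)\,\mathbb E\zeta^4/|z|^3$, and the fourth moments are bounded. So $z$ stays bounded and converges to some $z_0$ along a subsequence. By the central limit theorem and uniform integrability, the left side tends to $\Gamma(z_0)\Gamma(-z_0)$, where $\Gamma(z)=\int_z^\infty\mathbb P(\mathcal N(0,1)>x)\,dx$. Tail integrals of log-concave functions are log-concave, so
$$\Gamma(z_0)\Gamma(-z_0)\le\Gamma(0)^2=1/(2\pi)<1/\gamma.$$
This contradiction proves (6).

By (5) and (6), $\psi$ has average at most $\lambda$ on $[0,\alpha]$. Under $Q$ and given $(M,B)$, the variable $p^*$ has a density $h$. On the interval corresponding to $S=s$, it equals $Q(S=s\mid M)/f_M(S=s)$. Since $S$ orders $Q$, the density $h$ is nonincreasing. Chebyshev's integral inequality gives
$$\int_0^\alpha\psi h\le\frac1\alpha\int_0^\alpha\psi\int_0^\alpha h\le\lambda\int_0^\alpha h.$$
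Hence $Q(p\le\alpha\mid M,B)\ge(1-\lambda)Q(p^*\le\alpha\mid M)$, and averaging proves the first inequality in (b). The second is the Neyman–Pearson lemma applied on each orbit.

### A.3 The bound for a fixed dataset

Let $u=p^*$, and define $s\ge0$ by $ue^s=(1-\lambda)\alpha$. Failure to reject implies $R>\theta-1$. Since $e^s-1\le se^s$, conditionally on $(D,V_0,B)$ we have
$$\mathbb P(R>\theta-1)\le e^{nu(e^s-1)-s(\theta-1)}\le e^{s[(1-\lambda)\alpha n-\theta+1]}=e^{-s(\alpha\lambda\kappa-1)}.$$
The right side does not depend on $B$, which proves (c). ∎

## Appendix B. Replay in a stationary MDP

Condition on $C_1$, and generate the data from lists of i.i.d. responses as in Section 3.2. Call an array $n$ with total $T$ *reachable* if the lists truncated to $n$ are feasible. The following count uses a last-exit argument in the spirit of Friedrich and Levine (2013).

**Lemma B.1.** *For any lists, at most $dK^{d-1}\binom{T+d(K-1)}{d(K-1)}$ arrays are reachable.*

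*Proof.* For each reachable $n$, fix a trajectory that realizes it, and let $z$ be its final state $C_{T+1}$. For each visited $c\ne z$, let $k(c)$ be the class played at the last departure from $c$. Put $k(c)=1$ for all other states. The *signature* of $n$ consists of $z$, the map $k(\cdot)$, and the $d(K-1)$ counts $n_{c,k}$ with $k\ne k(c)$. The stated number bounds the number of signatures, so it suffices to show that a signature determines $n$.

Suppose $n\ne n'$ share a signature. They differ only in positions $(c,k(c))$. Their totals agree, so $F=\{c:n_c>n'_c\}$ is nonempty. Call a list entry *extra* if $n$ uses it and $n'$ does not. There are exactly $\sum_{c\in F}(n_c-n'_c)$ extra entries.

Let $I$ and $I'$ count the entries used by $n$ and $n'$ whose next state lies in $F$. Counting arrivals and departures gives
$$\sum_{c\in F}n_c=I+\mathbf 1[C_1\in F]-\mathbf 1[z\in F],$$
and likewise for $n'$. Thus $I-I'$ equals the number of extra entries. It is also at most the number of extra entries leading into $F$. So every extra entry leads into $F$.

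For $c\in F\setminus\{z\}$, the last departure from $c$ in the trajectory for $n$ is extra, and therefore leads into $F$. Following last departures eventually reaches $z$, because their times strictly increase. Hence $z\in F$, that is, $n_z>n'_z$. By symmetry $n'_z>n_z$, a contradiction. ∎

Let $\tau(M)$ be the probability that uniformly shuffled stacks are feasible. Let $a_0(M)$ be the probability that running $\mathcal A$ on uniformly shuffled stacks succeeds. Success implies feasibility, so $a=a_0/\tau$.

The proof of (3) applies with $a_0$ in place of $a$ and with $n$ ranging over all arrays of total $T$. It gives $D\mid M\sim f_M$ and
$$\mathbb E\left[\frac1{a(M)}\right]\le\sum_n\mathbb E[\tau(M_n)]=\sum_n\mathbb P(n\text{ is reachable}).$$
Lemma B.1 bounds the last sum by $N$, which completes the proof of Proposition 3.1. ∎

## Appendix C. Proofs of Theorems 4.1 and 4.2

The upper bounds follow from Theorem 2.1 and Proposition 3.1. For part (a), the inequality of arithmetic and geometric means gives
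$$\prod_c\binom{n_c+K-1}{K-1}\le\left(\frac{(T/d+K-1)^{K-1}}{(K-1)!}\right)^d=(1+o(1))N_T.$$

For the lower bounds we use the following published result.

**Lemma C.1** (Gravin et al., 2023, Lemma 2.4 of the arXiv version). *For every $L\ge2$, there are an integer $\ell$ and a random strictly increasing map $\Phi:[L]\to[\ell]$ with the following property. For all $I,I'\subseteq[L]$ of equal size, the laws of $\Phi(I)$ and $\Phi(I')$ are within total variation distance $1/L$.*

We keep $L$ and $\ell$ fixed as $T\to\infty$.

### C.1 The hard algorithms

Choose one action from each class, and call these actions $1,\dots,K$. Under the null we use, each reward is a fresh uniform draw from $[0,1]$. A *key* is one of the $r!$ relative orders of $r$ numbers. A *table* assigns to each key $w$ a message $J_w\in[\bar N]$ and a signal $\sigma_w\in[\ell]$. It defines a deterministic algorithm with three phases.

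1. Play action 1 for $r$ steps. Let $W$ be the relative order of the rewards, with ties broken by time.
2. In the next $\ell$ steps, play action 2 at position $\sigma_W$ and action 1 elsewhere.
3. Use the remaining steps to encode $J_W$.

Let $S$ be minus the position of the first action 2 in phase 2, or $-\ell-1$ if there is none. This statistic does not depend on the table, and $S(D)=-\sigma_W$. A run reveals at most one entry of the table.

We need encodings with three properties.

- **(E1)** Given $W=w$, the law of $M$ depends on $w$ and the table only through $J_w$.
- **(E2)** A uniformly random message can be decoded from $M$ with error probability $o(1)$.
- **(E3)** $\bar N\to\infty$ and $r!/\bar N\to\infty$.

*Finitely many contexts.* Let contexts be uniform on $[d]$. Put $r=\lceil\sqrt T\rceil$ and $T'=\lfloor T/d-T^{2/3}\rfloor$. A message is an array of positive integers $(j_{c,k})_{c\in[d],\,k\ge2}$ with row sums at most $T'$. Thus $\bar N=\binom{T'}{K-1}^d\sim N_T$.

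At context $c$, phase 3 plays the least $k\ge2$ whose current count is below $j_{c,k}$, and plays 1 if there is none. With probability $1-o(1)$, every context appears at least $T'$ times in phase 3. In that case $n_{c,k}=j_{c,k}$ for all $k\ge2$, which gives (E2).

For (E1), the multiset from phase 1 is independent of $W$. The law of the multiset from phase 2 does not depend on the signal. Phase 3 uses the earlier phases only through the message and the counts.

*Continuous contexts.* Let contexts be uniform on $[0,1]$, and fix $\delta\in(0,1)$. Put $\bar N=\lceil K^{(1-\delta)T}\rceil$ and $r=\lceil T/\sqrt{\log T}\rceil$. Divide $[0,1]$ into $T^3$ equal bins, and give each message a labeling of the bins by $[K]$. Phase 3 plays the label of the current context's bin. Property (E1) holds as before.

The true labeling disagrees with at most $r+\ell$ of the context–class pairs in $M$. Choose the labelings independently and uniformly. With probability $1-o(1)$, the contexts lie in distinct bins. Given this, the probability that some other labeling has at most $r+\ell$ disagreements is at most
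$$\bar N\binom{T}{r+\ell}K^{-(T-r-\ell)}=K^{-\delta T+o(T)}.$$
Some fixed choice of labelings therefore satisfies (E2).

*MDP.* Start in state 1. Let action 2 advance the state cyclically, and let every other action leave it unchanged. Put $r=\lceil\sqrt T\rceil$. A message is an integer array $(j_{c,k})_{c\in[d],\,k\ne2}$ with entries between $r+\ell$ and $(T-d)/(dK)$, so $\bar N=\Theta(T^{d(K-1)})$.

Phase 3 visits the states in turn, bringing each count with $k\ne2$ up to $j_{c,k}$. It then plays 2 until time $T$. The final count array determines the message and is determined by it. The multiset of the first $r$ rewards is independent of $W$, and later rewards are fresh, so (E1) and (E2) hold.

In all three cases, (E3) follows from the choice of $r$.

### C.2 Reduction to ranks

For an integer $b\ge0$ and $Z_b\sim\mathrm{Bin}(b+1,\alpha)$, define
$$e(b)=\frac1{b+1}\sum_{i=0}^b\min\{\mathbb P(Z_b>i),\ \mathbb P(Z_b\le i)\}.$$
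This is the least error probability for guessing whether $U_0\le\alpha$ from the relative order of independent uniforms $U_0,\dots,U_b$. Indeed, the rank of $U_0$ is uniform, and when it equals $i+1$, the conditional probability of $U_0\le\alpha$ is $\mathbb P(Z_b>i)$.

**Lemma C.2.** *Take any of the three encodings and a constant $\kappa>0$. Suppose that, for infinitely many $T$, a valid procedure with efficiency $1-\lambda$ has budget at most $\kappa\bar N$. Then*
$$\lambda\ge1-\alpha-\kappa\qquad\text{and}\qquad\lambda\ge\frac{\mathbb E[e(B_\kappa)]}{2\alpha},\quad\text{where }B_\kappa\sim\mathrm{Poisson}(\kappa).$$

*Proof.* Choose the table at random as follows. Take independent copies $\Phi_1,\dots,\Phi_{\bar N}$ of $\Phi$. Independently for each key, draw $J_w$ uniform on $[\bar N]$ and $U_w$ uniform on $(0,1)$, and set $\sigma_w=\Phi_{J_w}(\lceil LU_w\rceil)$. Generate $D$ under the null. Write $J=J_W$ and $U=U_W$, and let $\varphi\in\{0,1\}$ be the procedure's decision.

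*Step 1: efficiency forces rejection when $U\le\alpha$.* Let $G$ be the event $f_M(S\ge S(D))\le\alpha$. Fix a table for which $G$ has positive probability, and let $Q$ be the null law conditioned on $G$. Since $\mathcal A$ is deterministic, $Q$ is an alternative: its conditional distributions define an environment. It is ordered by $S$, and $Q(p^*\le\alpha)=1$. Also, $G$ has null probability at most $\alpha$. Applying efficiency and averaging over tables gives $\mathbb P(\varphi=0,G)\le\lambda\alpha$.

Let $F_j(s)$ be the fraction of keys with message $j$ that have $-\sigma_w\ge s$. By (E1),
$$f_M(S\ge s)=\sum_j\mathbb P(J=j\mid M,\text{table})\,F_j(s).$$
Let $J'$ be a conditionally independent copy of $J$ given $M$ and the table. Then
$$\mathbb E\big|f_M(S\ge S(D))-F_J(S(D))\big|\le\mathbb P(J'\ne J).$$
The right side is at most twice the decoding error, so it is $o(1)$ by (E2).

By (E3), the number of keys with message $J$ tends to infinity in probability. The law of large numbers gives $F_J(S(D))=\lceil LU\rceil/L+o_{\mathbb P}(1)$. Hence $\mathbb P(U\le\alpha,G^c)\le1/L+o(1)$, and
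$$\mathbb P(\varphi=0,\ U\le\alpha)\le\lambda\alpha+1/L+o(1).\tag{8}$$

*Step 2: the procedure learns only ranks.* Give the procedure the full table entry at $W$ and at every key it queries. We may assume that it queries exactly $m=\lfloor\kappa\bar N\rfloor$ distinct other keys. Number them $1,\dots,m$ in the order queried, and give $W$ index $0$.

Although the keys are chosen adaptively, the pairs $(J_i,U_i)$ are i.i.d. They are independent of the maps $\Phi_j$, the environment's random seed and the procedure's random seed. The decision is a function of these two seeds and of $(J_i,\sigma_i)_{i=0}^m$.

Call $i$ *matched* if $J_i=J_0$. There are $B+1$ matched indices, where $B\sim\mathrm{Bin}(m,1/\bar N)$ is independent of $U$. Given all the $J_i$, the unmatched signals are independent of $\Phi_J$ and of the matched $U_i$.

Except with probability $\mathbb E[B(B+1)]/(2L)=O(1/L)$, the matched values $\lceil LU_i\rceil$ are distinct. In that case, replace each matched signal by $\Phi_J$ evaluated at the rank of $U_i$ among the matched uniforms. By Lemma C.1, this changes the conditional law of the signals, given all $(J_i,U_i)$, by at most $1/L$.

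Let $\varphi'$ be the decision computed from these rank-based signals, with $\varphi'=0$ if $B+1>L$. The laws of $(\varphi,U)$ and $(\varphi',U)$ are within $O(1/L)$, uniformly in $T$. Moreover, $\varphi'$ is conditionally independent of $U$ given $B$ and the relative order of the matched uniforms.

*Step 3: conclusion.* Write $\eta$ for terms that are $O(1/L)+o(1)$. Validity and (8) give
$$\mathbb P(\varphi'=1)\le\alpha+\eta,\qquad\mathbb P(\varphi'=0,\ U\le\alpha)\le\lambda\alpha+\eta.$$
Given $B=0$, the decision $\varphi'$ is independent of $U$. Since $\mathbb P(B\ge1)\le\kappa$,
$$\mathbb P(\varphi'=1,\ U\le\alpha)\le\alpha^2+\alpha\kappa+\eta.$$
Adding the last two bounds gives $\alpha\le\lambda\alpha+\alpha^2+\alpha\kappa+\eta$. Also,
$$\mathbb E[e(B)]\le\mathbb P\big(\varphi'\ne\mathbf 1[U\le\alpha]\big)=2\,\mathbb P(\varphi'=0,\ U\le\alpha)+\mathbb P(\varphi'=1)-\alpha\le2\lambda\alpha+\eta.$$
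Let $T\to\infty$, so that $B$ converges in law to $B_\kappa$. Then let $L\to\infty$, which is permitted because changing $L$ alters $\bar N$ only by a factor $1+o(1)$, and both bounds are continuous in $\kappa$. ∎

### C.3 Completing the proof of Theorem 4.1

The first bound of Lemma C.2 gives $\liminf_Tm^*/\bar N\ge1-\alpha-\lambda$. This proves the first lower bound in (a) and the lower bound in (b). It also proves (c), since $\delta$ is arbitrary.

For the sharp constant, the central limit theorem and Fatou's lemma give
$$\liminf_{b\to\infty}\sqrt b\,e(b)\ge\sqrt{\alpha(1-\alpha)}\int_{-\infty}^{\infty}\mathbb P\big(\mathcal N(0,1)>|x|\big)\,dx=\sqrt{\frac{2\alpha(1-\alpha)}\pi}.$$
As $\kappa\to\infty$, we have $B_\kappa/\kappa\to1$ in probability, so
$$\frac{\mathbb E[e(B_\kappa)]}{2\alpha}\ge(1-o(1))\sqrt{\frac{1-\alpha}{2\pi\alpha\kappa}}.$$
Fix $0<\beta<(1-\alpha)/(2\pi\alpha)$ and take $\kappa=\beta/\lambda^2$. For all small $\lambda$, the right side exceeds $\lambda$. Lemma C.2 then forces $\liminf_T\lambda^2m^*/N_T\ge\beta$. Letting $\beta$ increase to $(1-\alpha)/(2\pi\alpha)$ matches the upper bound obtained from Theorem 2.1(b) as $\gamma\uparrow2\pi$. ∎

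### C.4 Proof of Theorem 4.2

Fix $L$ with $\alpha L\ge1$ and $1/L<1-\alpha-\lambda$. Use the three-phase algorithm with $r=T-\ell-1$, and let phase 3 be a single step that plays $J_W\in\{1,2\}$. Then $M$ determines the message, and (E1) holds.

Choose $L$ *special* keys $w_1,\dots,w_L$ uniformly without replacement. Give $w_i$ message 2 and signal $\Phi(i)$. Give every other key message 1 and signal 1.

Condition on $J_W=2$, which has the same probability for every table, and define $I$ by $W=w_I$. Given $M$ and the table, $I$ is uniform on $[L]$. Since the test is conditional, $\mathbb P(\varphi=1)\le\alpha$.

For each table, conditioning further on $I\le\alpha L$ defines an alternative ordered by $S$. Under it, $p^*\le I/L\le\alpha$. Efficiency therefore gives
$$\mathbb P(\varphi=1\mid I\le\alpha L)\ge1-\lambda.$$

Let $\varphi'$ be the decision the procedure would reach if every queried key other than $W$ were answered as non-special. Given $D$, $I$ and $\Phi$, the other special keys are uniformly placed. With budget $m$,
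$$\mathbb P(\varphi\ne\varphi'\mid I)\le\frac{m(L-1)}{r!-1}.$$
The decision $\varphi'$ depends on $I$ only through $\Phi(I)$. By Lemma C.1, the probabilities $\mathbb P(\varphi'=1\mid I=i)$ differ by at most $1/L$. Combining these facts,
$$1-\lambda\le\alpha+\frac1L+\frac{2m(L-1)}{r!-1}.$$
Thus $m$ is at least a positive constant times $(T-\ell-1)!$, where the constant and $\ell$ depend only on $\alpha$ and $\lambda$. ∎
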